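\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\hA}{\hat A}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The ML Degree Drop via One Minimal Polynomial]
{The Maximum Likelihood Degree Drop of Toric Varieties via One Minimal Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Am\'endola et al.\ that a scaled toric
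variety has maximum likelihood (ML) degree below its degree exactly when the
principal $A$-determinant vanishes at the scaling. Both implications come from
one comparison of Hilbert functions. The drop is detected by a missing term in
the minimal polynomial of a single coordinate. The proof uses neither
intersection theory nor the faces of the polytope.
\end{abstract}

\maketitle

\section{Introduction}

Fitting a statistical model to data by maximum likelihood leads to a system of
algebraic equations. The number of its solutions is the maximum likelihood
degree of \cite{CHKS06,HKS05}. This note concerns that number for toric
varieties, which are the discrete exponential families of statistics.

Write $p_+=p_1+\cdots+p_n$, and likewise $u_+$ for a data vector $u\in\bC^n$.
The likelihood function on $\bP^{n-1}$ is
$\ell_u(p)=p_1^{u_1}\cdots p_n^{u_n}/p_+^{u_+}$.

\begin{definition}
For a variety $W\subset\bP^{n-1}$, the \emph{ML degree} $\mldeg(W)$ counts, for
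generic $u$, the smooth points of $W$ with $p_1\cdots p_np_+\neq0$ at which
$\ell_u|_W$ is critical.
\end{definition}

Fix a $(d-1)\times n$ integer matrix $A$ of full rank, with columns
$a_1,\dots,a_n$. For $c\in(\bC^*)^n$, let $V^c\subset\bP^{n-1}$ be the scaled
toric variety parametrized by
\begin{equation}\label{eq:psi}
\psi^c:(\bC^*)^d\longrightarrow(\bC^*)^n,\qquad
(s,\theta)\longmapsto(c_1s\theta^{a_1},\dots,c_ns\theta^{a_n}),
\end{equation}
and put $V=V^{(1,\dots,1)}$. Huh and Sturmfels \cite[Theorem 3.2]{HS14} showed
that $\mldeg(V^c)=\deg(V)$ for generic $c$. Am\'endola, Bliss, Burke, Gibbons,
Helmer, Ho\c{s}ten, Nash, Rodriguez and Smolkin identified the exceptional
scalings. They form the zero locus $\Sigma_A$ of the principal $A$-determinant.

\begin{theorem}[{Main result, \cite[Theorem 13]{ABB19}}]\label{thm:intro}
A scaling $c\in(\bC^*)^n$ satisfies $\mldeg(V^c)<\deg(V)$ if and only if
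$c\in\Sigma_A$.
\end{theorem}

By Huh's formula \cite{Huh13}, this is also a statement about Euler
characteristics of hypersurfaces in a torus. It is used in that form in
\cite{FMT24,TW24}.

The proof in \cite{ABB19} cuts $V$ with a linear space that depends on the data.
It counts the intersection by the theorems of Bertini and B\'ezout, and then
uses the faces of the polytope of $A$ to decide which intersection points are
not critical points. The recent refinement to special data in
\cite[Theorem 1.2]{GST26} works with the same linear section and the same faces.
The count requires care, because the section can have components of positive
dimension (Example~\ref{ex:veronese}).

Our proof never forms this intersection. We read the ML degree as the degree of
a field extension and apply one elementary lemma twice. Apart from that lemma,
we need only the Nullstellensatz, Gauss's lemma, and the two textbook
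descriptions of degree recalled in Section~\ref{sec:prelim}. A small example
shows the mechanism.

\begin{example}[$2\times2$ tables]\label{ex:table}
The scaled independence model is the quadric surface
$p_{11}p_{22}=\omega\,p_{12}p_{21}$, where $\omega=c_{11}c_{22}/(c_{12}c_{21})$.
Here $c\in\Sigma_A$ means $\omega=1$. The critical points are the tables on this
quadric that have the same total $y_0$, first row sum $y_1$, and first column
sum $y_2$ as the data. Their entry $t=p_{11}$ is a root of
\[
P=(1-\omega)\,t^2+\bigl(y_0-(1-\omega)(y_1+y_2)\bigr)\,t-\omega\,y_1y_2 .
\]
The degree of the model is the total degree of $P$, and the ML degree is the
degree of $P$ in $t$. They differ exactly when the term $t^2$ is missing.
\end{example}

We will see that a missing term of this kind explains the drop for every toric
variety.

Several ideas below are not ours. The ML degree of a toric model is treated as
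the degree of a linear projection by Garcia-Puente and Sottile
\cite[Section 4]{GS10}. It is classical that a projection loses degree when its
center meets the variety; see \cite[\S5A]{Mum76} and
\cite[Proposition 4.4]{Ful98}. Its algebraic counterpart is the multiplicity
criterion for integral extensions of Simis, Ulrich and Vasconcelos
\cite{SUV01}, and Lemma~\ref{lem:count} is the standard, easy half of that
criterion. We assume none of these results. What we offer is a short and
complete route to Theorem~\ref{thm:intro}, in which the strict inequality
follows from the easy half by adjoining one coordinate.

Section~\ref{sec:prelim} translates the definitions into algebra.
Section~\ref{sec:main} proves the theorem and then specializes the argument to
toric hypersurfaces.

\section{Preliminaries}\label{sec:prelim}

In this section we express the degree, the ML degree, and the locus $\Sigma_A$
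in terms of one graded ring and $d$ linear forms in it.

\subsection{Scaled toric varieties and their degrees}

Let $\hA$ be the $d\times n$ matrix obtained by placing a row of ones above $A$.
As usual, we take $\hA$ to have rank $d$; Remark~\ref{rem:rank} shows that this
loses nothing. The image of \eqref{eq:psi} is
\begin{equation}\label{eq:T}
T=\bigl\{(c_1e^{b_1},\dots,c_ne^{b_n})\;:\;
b\text{ in the complex row span of }\hA\bigr\}.
\end{equation}
As a translate of a $d$-dimensional subtorus, $T$ is smooth, irreducible, and
closed in $(\bC^*)^n$. Its closure $X\subset\bC^n$ is the affine cone over
$V^c$. Let $R=\bC[X]$ be the graded coordinate ring, generated by
$p_1,\dots,p_n$, and let $K=\Frac R$. We single out the linear forms
\[
y=(y_0,\dots,y_{d-1})=\hA p,\qquad y_j\in R_1 .
\]

We use the definition of degree by Hilbert polynomials
\cite[Theorem I.7.5 and Proposition I.7.6]{Hart77}. If $S$ is a graded domain of
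transcendence degree $d$ over $\bC$, generated by finitely many linear forms,
then $\deg(S)$ is the positive integer with
\[
\dim_\bC S_k\;\sim\;\deg(S)\,\frac{k^{d-1}}{(d-1)!}\qquad(k\to\infty).
\]
A polynomial ring has degree $1$, and its quotient by an irreducible form of
degree $\delta$ has degree $\delta$. Since $V^c$ and $V$ differ by a rescaling
of coordinates, $\deg(R)=\deg(V)$.

\subsection{The likelihood equations}

Recall that a dominant morphism between irreducible complex varieties of equal
dimension induces a finite extension of function fields, whose degree is the
number of points in a generic fiber \cite[Proposition 7.16]{Har92}.

\begin{proposition}\label{prop:field}
If $y_0,\dots,y_{d-1}$ are algebraically independent, then
$\mldeg(V^c)=[K:\bC(y)]$. Otherwise $\mldeg(V^c)=0$.
\end{proposition}

\begin{proof}
Let $u_+\neq0$. A point of $V^c$ with $p_1\cdots p_np_+\ne0$ is smooth, and it
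has a unique representative $p\in T$ with $p_+=u_+$. By \eqref{eq:T}, the
tangent vectors to $T$ at $p$ are $(b_1p_1,\dots,b_np_n)$ with $b$ in the row
span of $\hA$. The derivative of $\log\ell_u$ along such a vector is
$b\cdot(u-p)$. The critical points therefore correspond to the solutions of
\[
\hA p=\hA u,\qquad p\in T,
\]
where the first equation is the normalization $p_+=u_+$. As $\hA$ has rank $d$,
for generic $u$ these solutions form a generic fiber of $y:T\to\bC^d$. This map
is dominant if the $y_j$ are algebraically independent. If they are not, its
generic fiber is empty.
\end{proof}

\subsection{The principal $A$-determinant}

Let $f=\sum_ic_i\theta^{a_i}$. Replacing each $\theta^{a_i}$ by a coordinate
$x_i$ turns
$f,\ \theta_1\,\partial f/\partial\theta_1,\ \dots,\
\theta_{d-1}\,\partial f/\partial\theta_{d-1}$
into $d$ linear forms, the entries of $\hA\operatorname{diag}(c)\,x$.

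\begin{definition}[{\cite[Chapters 8 and 10]{GKZ94}}]
The \emph{principal $A$-determinant} $E_A(f)$ is the $A$-resultant of these $d$
polynomials, that is, the Chow form of $V$ evaluated at these $d$ linear forms.
Its zero locus is denoted by $\Sigma_A$.
\end{definition}

By definition, the Chow form vanishes when the linear forms have a common zero
on $V$. Substituting $q_i=c_ix_i$, we obtain, for $c\in(\bC^*)^n$,
\begin{equation}\label{eq:sigma}
c\in\Sigma_A\quad\Longleftrightarrow\quad
y(q)=0\ \text{ for some nonzero }q\in X .
\end{equation}

\section{The ML degree drop and the principal $A$-determinant}\label{sec:main}

We begin with the dimension count that gives both implications.

\begin{lemma}\label{lem:count}
Let $S\subset R$ be a subalgebra generated by linear forms, with
$N=[K:\Frac S]$ finite. Then $\deg(R)\geq N\deg(S)$. Equality holds if $R$ is a
finitely generated $S$-module.
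\end{lemma}

\begin{proof}
The $p_i$ are algebraic over $\Frac S$ and generate $K$, so $K$ has a basis
$g_1,\dots,g_N$ over $\Frac S$ consisting of monomials in the $p_i$. The graded
submodule $F=Sg_1\oplus\cdots\oplus Sg_N$ of $R$ satisfies
\[
\dim R_k\;\geq\;\dim F_k\;=\;\sum_{j=1}^N\dim S_{k-\deg g_j}
\;\sim\;N\deg(S)\,\frac{k^{d-1}}{(d-1)!},
\]
which is the inequality. If $R$ is a finitely generated $S$-module, clearing the
denominators of its generators gives a nonzero $h\in S$ with $hR\subset F$.
Since $F$ is graded, we may replace $h$ by a nonzero homogeneous component. Then
$\dim R_k\leq\dim F_{k+\deg h}$, which gives the reverse inequality.
\end{proof}

The next statement contains Theorem~\ref{thm:intro}, together with the bound
$\mldeg(V^c)\leq\deg(V)$.

\begin{theorem}\label{thm:main}
Let $c\in(\bC^*)^n$. If $c\notin\Sigma_A$, then $\mldeg(V^c)=\deg(V)$. If
$c\in\Sigma_A$, then $\mldeg(V^c)<\deg(V)$.
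\end{theorem}

\begin{proof}
Write $m=\mldeg(V^c)$.

Suppose $c\notin\Sigma_A$. By \eqref{eq:sigma} and the Nullstellensatz,
$R_k=y_0R_{k-1}+\cdots+y_{d-1}R_{k-1}$ for all large $k$. By induction on $k$,
the ring $R$ is a finitely generated $\bC[y]$-module. As $R$ has transcendence
degree $d$, the $y_j$ are algebraically independent. Proposition~\ref{prop:field}
and Lemma~\ref{lem:count} for $S=\bC[y]$ give $\deg(V)=m$.

Suppose $c\in\Sigma_A$. If $m=0$ we are done, so assume that the $y_j$ are
algebraically independent and $m=[K:\bC(y)]$. By \eqref{eq:sigma} there are a
point $q\in X$ and an index $i$ with $y(q)=0$ and $q_i\neq0$. Let $P(y,t)$ be
the minimal polynomial of $p_i$ over $\bC(y)$, rescaled to have coefficients in
$\bC[y]$ with no common factor. By Gauss's lemma,
\[
S:=\bC[y,p_i]\;\cong\;\bC[y,t]/(P).
\]
The ideal $(P)$ is the kernel of a graded map, so $P$ is homogeneous. Let
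$\delta$ be its total degree and $r$ its degree in $t$. Then $\deg(S)=\delta$
and $[K:\Frac S]=m/r$. Evaluating the identity $P(y,p_i)=0$ at $q$ gives
$P(0,q_i)=0$. Hence $t^\delta$ does not occur in $P$, and so $r<\delta$. By
Lemma~\ref{lem:count},
\[
\deg(V)\;\geq\;\frac mr\,\delta\;>\;m.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:rank}
We did not assume that $V$ is smooth or normal, or that the $a_i$ generate
$\bZ^{d-1}$. The rank assumption on $\hA$ is also harmless. Without it, we take
\eqref{eq:sigma} as the meaning of $c\in\Sigma_A$. Both \eqref{eq:T} and
\eqref{eq:sigma} depend only on the row span of $\hA$, so we may delete
redundant rows of $A$ and apply the theorem.
\end{remark}

\begin{example}[Veronese]\label{ex:veronese}
Take the Veronese surface, of degree four, scaled as in
\cite[Example 5]{ABB19} so that $f=L^2$ with $L=1+\theta_1+\theta_2$. The linear
section used in \cite{ABB19} is given by $u_+y_j=(Au)_j\,y_0$ for $j=1,2$. It
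consists of one critical point and the conic that is the image of the line
$L=0$. These degrees add up to three rather than four, so a proof by linear
sections needs a form of B\'ezout's theorem that allows excess components.

In our proof this case is like any other. We have $p_1=s$ and
$y=(sL^2,\,2s\theta_1L,\,2s\theta_2L)$, so the minimal polynomial of $p_1$ is
\[
P=4y_0\,t-(2y_0-y_1-y_2)^2 .
\]
Thus $r=1<2=\delta$, and the ML degree drops.
\end{example}

\subsection{The hypersurface case}

Let $n=d+1$, so that $V^c$ is a hypersurface and $\ker\hA$ is spanned by one
vector $w$. As in Example~\ref{ex:table}, the polynomial $P$ is now the equation
of $V^c$. We recover the classical formula for projection from a point, which
gives the exact size of the drop.

\begin{corollary}
If $n=d+1$, then $\mldeg(V^c)=\deg(V)-\mult_{[w]}V^c$. In particular, if $w$ has
no zero entry, then $\mldeg(V^c)=\deg(V)-1$ for all
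$c\in\Sigma_A\cap(\bC^*)^n$.
\end{corollary}

\begin{proof}
Choose $i$ with $w_i\neq0$. Then $(y,t)=(\hA p,p_i)$ are coordinates on $\bP^d$
in which $[w]=[0:\cdots:0:1]$. Let $P(y,t)$ be the irreducible equation of
$V^c$. Its multiplicity at $[w]$ is $\deg P-\deg_tP$, and
$\deg_tP=\mldeg(V^c)$ by Proposition~\ref{prop:field}. If $c\in\Sigma_A$, then
$w\in X$ by \eqref{eq:sigma}. If moreover $w$ has no zero entry, then $w\in T$,
so $[w]$ is a smooth point of $V^c$.
\end{proof}

For instance, the binary $3$-cycle is a quartic hypersurface for which all
entries of $w$ are $\pm1$. Its ML degree is therefore three for every scaling in
$\Sigma_A$, in agreement with the Gr\"obner basis computation in
\cite[Section 7.1]{ABB19}.

\begin{thebibliography}{CHKS06}

\bibitem[ABB+19]{ABB19}
C.~Am\'endola, N.~Bliss, I.~Burke, C.~R. Gibbons, M.~Helmer, S.~Ho\c{s}ten,
E.~D. Nash, J.~I. Rodriguez, and D.~Smolkin,
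\emph{The maximum likelihood degree of toric varieties},
J. Symbolic Comput. \textbf{92} (2019), 222--242. arXiv:1703.02251.

\bibitem[CHKS06]{CHKS06}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels,
\emph{The maximum likelihood degree},
Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem[FMT24]{FMT24}
C.~Fevola, S.~Mizera, and S.~Telen,
\emph{Principal Landau determinants},
Comput. Phys. Commun. \textbf{303} (2024). arXiv:2311.16219.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[GS10]{GS10}
L.~D. Garcia-Puente and F.~Sottile,
\emph{Linear precision for parametric patches},
Adv. Comput. Math. \textbf{33} (2010), 191--214. arXiv:0706.2116.

\bibitem[GST26]{GST26}
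M.~Goertz, B.~Sturmfels, and S.~Telen,
\emph{The logarithmic $A$-discriminant}, arXiv:2610.29204, 2026.

\bibitem[Har77]{Hart77}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Har92]{Har92}
J.~Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.

\bibitem[HKS05]{HKS05}
S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels,
\emph{Solving the likelihood equations},
Found. Comput. Math. \textbf{5} (2005), 389--407.

\bibitem[HS14]{HS14}
J.~Huh and B.~Sturmfels, \emph{Likelihood geometry},
Combinatorial algebraic geometry, Lecture Notes in Math., vol.~2108,
Springer, 2014, pp.~63--117.

\bibitem[Huh13]{Huh13}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety},
Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[Mum76]{Mum76}
D.~Mumford, \emph{Algebraic geometry I: complex projective varieties},
Springer, 1976.

\bibitem[SUV01]{SUV01}
A.~Simis, B.~Ulrich, and W.~V. Vasconcelos,
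\emph{Codimension, multiplicity and integral extensions},
Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001), 237--257.

\bibitem[TW24]{TW24}
S.~Telen and M.~Wiesmann,
\emph{Euler stratifications of hypersurface families}, arXiv:2407.18176, 2024.

\end{thebibliography}

\end{document}
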